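# Optimal adjustment of predicted principal component scores under an arbitrary covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component (PC) scores predicted for new observations are on a different scale from the scores of the training sample. Lee, Zou and Wright found the limiting shrinkage factor for a simple supercritical spike when the dimension $p$ is proportional to the sample size $n$. We determine the factor for an arbitrary covariance matrix and arbitrary $p$, simultaneously for all components except the last polylogarithmically many of the $n$. No spike, eigengap, boundedness or regularity condition is imposed. For light-tailed data, whose coordinates may be dependent, an explicit function of the sample eigenvalues estimates the $v$th factor with relative error $(v/n)^{1/12}(n-v+1)^{-1/4}$, up to powers of $\log n$. We prove that this is the minimax rate for each $v$. When $p=O(n)$, the same estimator is uniformly consistent under a finite fourth moment alone.

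## 1. Introduction

Principal component analysis is often fitted on one sample and applied to another. Examples are ancestry prediction from a reference panel and cross-validation of PC regression. In high dimensions the predicted scores are biased in scale. Lee, Zou and Wright [19] quantified the bias in the spiked model of Johnstone [16]. If $p/n\to\gamma$, all but finitely many population eigenvalues equal 1, and $\lambda_v>1+\sqrt\gamma$ is simple, then the $v$th predicted score shrinks by the factor $(\lambda_v-1)/(\lambda_v+\gamma-1)$.

Later work extended this result to ultra-high dimensions [17, 20]. Dey and Lee [12] treated finitely many distant spikes above a general limiting spectrum. Bloemendal, Knowles, Yau and Yin [6] described the eigenvectors of the spiked model near the threshold.

The same quantity appears in covariance estimation, where Ledoit and Péché [18] found a formula for its average over many components. Ding, Li and Yang [13] and Lin and Pan [22] proved the formula for individual components. The rate is $n^{-1/2}$ inside a regular bulk; see [22] and Nykyforchyn [25]. These are the closest earlier results. They assume $p\asymp n$ and a regular spectrum, with finitely many spikes allowed in [13]. For Hermitian ensembles, Cipolloni, Erdős and Henheik [10] studied eigenvector overlaps under general additive deformations, and Erdős, Henheik and Riabov [14] found anomalous fluctuations at cusps of the density.

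Regularity of a population spectrum is hard to check from data. We therefore ask how well the bias can be removed when nothing is known about the covariance. We show that the Ledoit–Péché formula holds for every covariance in every dimension, and we find the best possible accuracy for each component. Up to logarithms, it is $n^{-1/3}$ for the leading components and $n^{-1/4}$ for those in the middle of the spectrum.

Section 2 states the results, Section 3 gives examples, and Section 4 discusses the method and its limits. The proofs are in Section 5.

## 2. Method

### 2.1. General setting

Let $X=\mathbf E\Lambda^{1/2}Z$ be a $p\times n$ data matrix. Here $\mathbf E$ is orthogonal and $\Lambda=\operatorname{diag}(\lambda_1\ge\dots\ge\lambda_p>0)$. The columns $\xi_1,\dots,\xi_n$ of $Z$ are i.i.d. with mean zero and identity covariance. The population covariance $\Sigma=\mathbf E\Lambda\mathbf E^T$ and the dimension $p$ are arbitrary. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_2$ for the Frobenius norm.

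We use either of two distributional assumptions. The first is that of [19].

**Assumption 1.** The entries of $Z$ are i.i.d. from a fixed law with finite fourth moment.

**Assumption 2.** For some $L\ge\max(2,\log n)$ and every real symmetric $Y$,

- (a) $\mathbb E(\xi_1^TY\xi_1-\operatorname{tr}Y)^2\le L^2\|Y\|_2^2$;
- (b) $\mathbb P(|\xi_1^TY\xi_1-\operatorname{tr}Y|>L\|Y\|_2)\le n^{-20}$.

Assumption 2 holds with $L=O(\log n)$ for independent sub-Gaussian coordinates, and for dependent coordinates with convex concentration [1]. For independent coordinates with bounded moments of all orders, it holds for large $n$ with $L=n^\varepsilon$, for any $\varepsilon>0$. Assumption 1 implies part (a) with $L=\log n$ for large $n$.

Let $d_1\ge d_2\ge\cdots$ and $\mathbf u_1,\mathbf u_2,\dots$ be the eigenvalues and any corresponding orthonormal eigenvectors of $XX^T/n$. Put $d_k=0$ for $k>p$ and $\ell_k=nd_k$. The sample scores are $p_{vj}=\mathbf u_v^T\mathbf x_j$. The predicted score of an independent observation is $q_v=\mathbf u_v^T\mathbf x_{\rm new}$. Given the training data, the shrinkage factor is

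$$s_v=\left(\frac{\mathbb E(q_v^2\mid X)}{n^{-1}\sum_jp_{vj}^2}\right)^{1/2}=\left(\frac{\mathbf u_v^T\Sigma\mathbf u_v}{d_v}\right)^{1/2}.$$

### 2.2. Sample eigenvalues

For $z$ in the upper half-plane $\mathbb C_+$, let $\omega(z)\in\mathbb C_+$ be the unique solution of

$$z=\omega\Big(n+\sum_{j=1}^p\frac{\lambda_j}{\omega-\lambda_j}\Big).\tag{1}$$

The following facts are classical [24, 26]. We have $g(z):=1/\omega(z)=\int(z-s)^{-1}\nu(ds)$ for a compactly supported measure $\nu$ on $[0,\infty)$. This measure has mass $n$, of which $\min(n,p)$ lies in $(0,\infty)$. The function $\omega$ extends continuously to $(0,\infty)$, where $\nu$ has density $\operatorname{Im}\omega/(\pi|\omega|^2)$.

Write $\bar v(x)=\nu((x,\infty))$. In the next three statements, $C$ is a sufficiently large absolute constant.

**Lemma 1.** *Under Assumption 2(a), with probability at least $1-n^{-5}$,*
$$\sup_{x>0}\big|\#\{k:\ell_k>x\}-\bar v(x)\big|\le CL^{14}.$$

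The proof is in Section 5.3. Related estimates for $p\asymp n$, on regular parts of the spectrum, are in [15, 23].

### 2.3. Predicted PC scores

Define
$$r_v=\Big(\frac vn\Big)^{1/12}(n-v+1)^{-1/4},\qquad \bar s_v=\frac{|\omega(nd_v)|}{d_v}.$$
The quantity $\bar s_v$ is the Ledoit–Péché value, and it depends on the unknown $\Lambda$. To estimate it, set
$$\hat\eta_v=\inf\Big\{\eta>0:\Big|\sum_{k=1}^n\frac{\eta}{d_v-d_k+\mathrm i\eta}\Big|\ge\frac1{r_v}\Big\},\qquad \hat s_v=\frac{n\,r_v\,\hat\eta_v}{d_v}.$$
The adjusted score is $q_v/\hat s_v$. Evaluating the empirical Stieltjes transform near the real axis is a known device [4, 8]. The rule above selects the bandwidth from the data. It needs neither a noise level nor a number of spikes.

**Theorem 1.** *Under Assumption 2, the following holds with probability at least $1-n^{-2}$. For every $v\le p$ with $n-v\ge L^C$, we have $d_v>0$ and*
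$$\Big|\frac{s_v}{\bar s_v}-1\Big|+\Big|\frac{\hat s_v}{s_v}-1\Big|\le L^Cr_v.$$

The proof is in Section 5.7. The bound involves neither $p$ nor $\Sigma$. Because the error is relative, the bound stays informative when $p\gg n$ and $s_v$ is tiny.

No estimator does better, for any $v$, by more than a power of $\log n$.

**Theorem 2.** *Let the data be Gaussian and $p=n$. Uniformly in $1\le v\le n-\log^Cn$,*
$$\inf_{\tilde s}\ \sup_\Sigma\ \mathbb P\Big(\Big|\frac{\tilde s}{s_v}-1\Big|>\frac{r_v}{\log^Cn}\Big)\longrightarrow1,$$
*where the infimum is over all measurable functions of $X$.*

The proof is in Section 5.8.

### 2.4. Data with four moments

Under the moment and dimension assumptions of [19], consistency requires nothing of $\Sigma$.

**Theorem 3.** *Fix $c_1\in(0,1)$. Under Assumption 1, for any $p\le n/c_1$ and any sequence of covariance matrices,*
$$\max_{v\le\min(p,(1-c_1)n)}\Big(\Big|\frac{s_v}{\bar s_v}-1\Big|+\Big|\frac{\hat s_v}{s_v}-1\Big|\Big)\stackrel{p}{\longrightarrow}0.$$

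The proof is in Section 5.9.

## 3. Examples

In the spiked model, (1) with $z=nd$ tends to $d=\omega(1+\gamma/(\omega-1))$. The convergence extends to the real axis by Proposition 2(i) below. If $\lambda_v>1+\sqrt\gamma$, then $d_v\to\lambda_v(1+\gamma/(\lambda_v-1))$ by [2, 19], so $\omega(nd_v)\to\lambda_v$. Theorem 3 gives
$$s_v\stackrel p\longrightarrow\frac{\lambda_v-1}{\lambda_v+\gamma-1}.$$
This is the factor of [19], now for any multiplicity. For $\lambda_v\le1+\sqrt\gamma$ the limit is $1/(1+\sqrt\gamma)$. The estimator $\hat s_v$ is valid on both sides of the threshold and at it.

The moment condition in Theorem 3 is essentially necessary. Take $\Sigma=I$, $p=n$ and i.i.d. entries with $t^4\mathbb P(|z_{11}|>t)\to\infty$. Then $d_1\ge\max z_{jk}^2/n\to\infty$ in probability. Hence $s_1=d_1^{-1/2}\to0$, whereas $\bar s_1\to1$.

## 4. Discussion and conclusions

The scale bias of predicted PC scores can be removed without a model for the covariance, and $r_v$ is the best accuracy available in that generality.

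Our proof adds the observations one at a time and moves the spectral parameter so that the resolvent is nearly a martingale. This is a discrete form of the method of characteristics [27]. Cheng and Montanari [9] used such an interpolation away from the spectrum, for ridge regression. Controlling eigenvectors through two resolvents comes from Cipolloni, Erdős and Schröder [11]. Propositions 1 and 2 are index-dependent, dimension-free relatives of the Hölder estimate of Biane [5]. For Theorem 2 we use an invariant prior, as in Wahl [28]. For Theorem 3 we compute on Fock space, in the spirit of Lehner [21].

Three questions remain open here. We have not determined the logarithmic factors. The last $L^C$ of the $n$ components are not covered. Under four moments alone we prove consistency for $p=O(n)$, but no rate. Also, $r_v$ is a worst-case rate, and regular spectra allow faster ones [22].

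## 5. Proofs

### 5.1. Notation

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants. Put $K=L^{14}$ and $W=ZZ^T$. We may assume that $n$, and hence $L$, is large and that $K\le n$. Otherwise Lemma 1 and Theorem 1 are trivial. Except in Section 5.8, we take $\mathbf E=I$.

Fix $x>0$ and let $D=-x\Lambda^{-1}$, so that
$$XX^T-x=\Lambda^{1/2}(W+D)\Lambda^{1/2}.\tag{2}$$
By [24], for $\zeta\in\mathbb C_+$ there is a unique $\mu=\mu(\zeta)$ in the lower half-plane with
$$1/\mu=1+\alpha,\qquad \alpha=\operatorname{tr}(D+n\mu-\zeta)^{-1}.\tag{3}$$
Moreover $\alpha=\int(s-\zeta)^{-1}\nu_x(ds)$ for a compactly supported measure $\nu_x$ of mass $p$.

We follow two paths, each indexed by $y>0$.

| Path | $w$ | $b_j$ | $\varphi$ | $\theta_j$ | $\rho$ |
|---|---|---|---|---|---|
| I | $\omega(x+\mathrm iy)$ | $\lambda_j/(\lambda_j-w)$ | $\arg w$ | $\arg(1-\lambda_j/w)$ | $\sin\varphi$ |
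| II | $\mu(\mathrm iy)$ | $nw/(nw+D_{jj}-\mathrm iy)$ | $-\arg w$ | $\arg(\mathrm iy-nw-D_{jj})$ | $\sin\varphi+h/n$ |

Here $h=y/|w|$, and all the angles lie in $(0,\pi)$. Let $\beta=n^{-1}\sum b_j^2$ and $\Gamma=n|1-\beta|$. Taking imaginary parts in (1) and (3), and differentiating them, we find on both paths
$$b_j=-\frac{\sin\theta_j}{\rho}e^{-\mathrm i(\varphi+\theta_j)},\qquad t:=n-\sum|b_j|^2=\frac h\rho,\qquad\Big|\frac{dw}{dy}\Big|\le\frac1\Gamma.\tag{4}$$
Finally, let $\chi(\theta)=\theta-\sin\theta\cos\theta$, which is $\asymp\theta^3$ on $[0,\pi]$, and let
$$V=\frac1\pi\Big(n\chi(\varphi)+\sum_j\chi(\theta_j)\Big).$$

### 5.2. Propositions

The following three propositions are proved in Sections 5.4–5.6. The first two are deterministic.

**Proposition 1.**

(i) *As $y\downarrow0$, $n\mu(\mathrm iy)\to x/\omega(x)$. On both paths, $|V-\bar v(x)|\le\rho h$.*

(ii) *On both paths $\Gamma\ge t$. If $t\le n/2$, then $\Gamma\gtrsim\rho^2(n-V)(n/V)^{1/3}$.*

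On path II, $\rho h$ runs from $0$ to $\infty$. We call the first $y$ with $\rho h=K$ the *working point* of $x$.

**Proposition 2.** *Let $N=n-v+1\ge K^9$ and $r=r_v$, and suppose $|\bar v(x)-v|\lesssim K$. There is an absolute $c_0>0$ for which the following hold.*

(i) *On both paths, until $h$ first reaches $c_0N$, we have $\Gamma\gtrsim N\rho^2$ and $|\log(w(y)/w(0))|\lesssim(h/N)^{1/3}$. Also $N|\omega(x)|\lesssim x$.*

(ii) *$\omega(x+\mathrm iy)/\omega(x)=1+O(Kr)$ for $y\le2|\omega(x)|/r$.*

(iii) *At the working point, $n\mu\,\omega(x)/x=1+O(Kr)$ and $\Gamma\gtrsim1/(Kr^2)$.*

**Proposition 3.** *At the working point of any fixed $x>0$, put $G=(W+D-\mathrm iy)^{-1}$ and $\tau=L^2\rho n/\sqrt\Gamma$. Under Assumption 2, with probability $1-O(n^{-17})$,*
$$\|G^*(W-n|\mu|^2)G\|_2\le\tau/h,\qquad\|GZ\|\lesssim\sqrt n,\qquad\|Z^TGZ\|\lesssim1+n|\mu|.$$

### 5.3. Proof of Lemma 1

#### 5.3.1. The flow

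Fix $x$ and its working point. For $0\le k\le n$, put
$$\zeta_k=\mathrm iy-(n-k)\mu,\qquad \gamma_k=\frac{|\mu|}{\operatorname{Im}\zeta_k}=\frac1{h+(n-k)\sin\varphi},\qquad\Psi_k^2=\rho\gamma_k.$$
Since $h^2/n\le\rho h=K\le n$, we have $\rho\le2$ and $t=K/\rho^2\ge1$. Also $\Psi_k^{-2}\ge\max(t,n-k)$. Hence
$$\gamma_k\le\frac{\Psi_k}{\sqrt K},\quad\Psi_k\le\frac\rho{\sqrt K},\quad\Psi_k^2\le2\gamma_k,\quad\sum_k\Psi_k^2\lesssim L,\quad\frac{\gamma_k}{\gamma_{k-1}}=1+\gamma_k\sin\varphi.\tag{5}$$
We use these relations throughout.

Starting from $W_0=0$, we define $W_k$ recursively below, and we set
$$R_k=\mu(W_k+D-\zeta_k)^{-1},\qquad e_k=\operatorname{tr}R_k-(1-\mu).$$
Then $R_0=\operatorname{diag}(b_j)/n$ and $e_0=0$. The matrices $R_k$ are symmetric and normal.

Within step $k$ we drop the index from $\xi_k,\gamma_k,\Psi_k$ and write
$$[Y]=\xi^TY\xi-\operatorname{tr}Y,\qquad R=\mu(W_{k-1}+D-\zeta_k)^{-1}=R_{k-1}(I-R_{k-1})^{-1}.$$
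If $|[R]|\le1/4$, we *keep* the column and put $W_k=W_{k-1}+\xi\xi^T$. Otherwise we *discard* it and put $W_k=W_{k-1}$.

We stop the process once $|e_k|>\Psi_k$. The resolvent identity gives $R_kR_k^*=\gamma_k\operatorname{Im}(e^{\mathrm i\varphi}R_k)$. So at every step performed,
$$\|R\|\le\gamma,\qquad\max(\|R\|_2^2,\|R_{k-1}\|_2^2)\le\gamma\sin\varphi+O(\gamma\Psi)\lesssim\Psi^2.\tag{6}$$
For a kept column, the Sherman–Morrison formula gives
$$R_k-R_{k-1}=RUR,\qquad U=I-R_{k-1}-\frac{\xi\xi^T}{1+\delta},\qquad R_k\xi=\frac{\mu R\xi}{1+\delta},\tag{7}$$
where $\delta=\xi^TR\xi-(1-\mu)=e_{k-1}+[R]+O(\Psi^2)$. In particular $|\delta|\le1/2$.

#### 5.3.2. Two tools

Call a quantity *predictable* if at step $k$ it depends only on $\xi_1,\dots,\xi_{k-1}$. Write $\langle a\rangle=a\mathbf 1\{|a|\le1\}$. If $Y_k$ and $c_k$ are predictable, with $\|Y_k\|_2\lesssim\Psi_k$ and $|c_k|\lesssim1$, then with probability $1-O(e^{-L^3})$,
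$$\sum_k\min(1,|[Y_k]|^2)+\max_k\Big|\sum_{l\le k}c_l\langle[Y_l]\rangle\Big|\lesssim L^3.\tag{8}$$
Indeed, all the summands are bounded. Their conditional means and variances are $O(L^2\Psi_k^2)$, by Assumption 2(a) and because $[Y_k]$ is conditionally centered. So (8) follows from Freedman's martingale inequality.

The second tool is deterministic. Let $j\in\{1,2\}$ and $f_0=m_0=0$. Suppose that
$$f_k=(1+a_k)f_{k-1}+\gamma_k^j(m_k-m_{k-1}),\qquad|a_k|\le j\gamma_k\sin\varphi+O(L\gamma_k\Psi_k).$$
Then
$$|f_k|\lesssim L\gamma_k^j\max_{l\le k}|m_l|.\tag{9}$$
To see this, note that $f_k-\gamma_k^jm_k$ obeys the same recursion with forcing term $O(\Psi_k^2\gamma_k^j|m_{k-1}|)$. By (5), $\prod_{l<i\le k}|1+a_i|\lesssim(\gamma_k/\gamma_l)^j$. Summing over $l$ gives (9).

#### 5.3.3. The trace

Let $\vartheta_k=\Psi^2+\min(1,|[R]|^2+|[R^2/\gamma]|^2)$. By (8), $\sum\vartheta_k\lesssim L^3$. We claim that
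$$e_k=(1+\operatorname{tr}R^2)e_{k-1}+(\operatorname{tr}R^2)\langle[R]\rangle-\gamma\langle[R^2/\gamma]\rangle+O(\gamma\vartheta_k).$$
If the column is kept and $|[R^2]|\le\gamma$, this follows by expanding $(1+\delta)^{-1}$ in (7). Otherwise $\vartheta_k\gtrsim1$, and the claim holds because a rank-one perturbation changes $\operatorname{tr}R$ by $O(\gamma)$.

Now (6), (8) and (9) give
$$|e_k|\lesssim L^4\gamma_k.\tag{10}$$
This is smaller than $\Psi_k$, so the process does not stop.

#### 5.3.4. Counting

Let $\Phi_k=\sum_s\arg(\zeta_k-s)$, summed over the eigenvalues $s$ of $W_k+D$. Then $\Phi_0=\sum\theta_j$.

Moving $\zeta_{k-1}$ to $\zeta_k$ adds
$$\operatorname{Im}\operatorname{tr}\log(I-R_{k-1})=\operatorname{Im}(\mu-e_{k-1})+O(\Psi^2).$$
Keeping the column then adds $\arg(1+\xi^TR\xi/\mu)=\varphi+\arg(1+\delta)$. Whether or not the column is kept,
$$\Phi_k-\Phi_{k-1}=\varphi+\operatorname{Im}\mu+\operatorname{Im}\langle[R]\rangle+O(\vartheta_k).$$

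From (3) and $y=\operatorname{Im}\zeta_0+n\operatorname{Im}\mu$ we get
$$y\operatorname{Re}\alpha=-\sum\sin\theta_j\cos\theta_j-n\sin\varphi\cos\varphi-n\operatorname{Im}\mu.\tag{11}$$
Hence, by (8) and (10), the eigenvalues of $W_n+D$ satisfy
$$\sum_s\chi(\arg(\mathrm iy-s))=\Phi_n+y\operatorname{Re}\operatorname{tr}(R_n/\mu)=\pi V+O(L^4),$$
$$\sum_s\sin^2\arg(\mathrm iy-s)=h\sin\varphi+O(L^4)\lesssim K.$$
We also have the elementary inequality
$$|\chi(\theta)/\pi-\mathbf 1\{\theta>\pi/2\}|\le\sin^2\theta.\tag{12}$$
With Proposition 1(i), it shows that $W_n+D$ has $\bar v(x)+O(K)$ positive eigenvalues.

Only $O(\sum\vartheta_k)=O(L^3)$ columns were discarded, so the same holds for $W+D$. By (2), this number equals $\#\{k:\ell_k>x\}$. Apply the result at points where $\bar v$ equals $\frac12,\frac32,\dots,\min(n,p)-\frac12$. Monotonicity completes the proof. ∎

### 5.4. Proof of Proposition 1

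**Part (i).** Let $\kappa=(x+\mathrm iy)/w$ on path I and $\kappa=nw$ on path II. In both cases $\kappa=n-\sum b_j$ is bounded and $\operatorname{Im}\kappa\le0$. Equations (1) and (3) exclude $0$ as a limit point when $y\downarrow0$. So every limit point satisfies
$$\kappa=n-\sum b_j,\qquad b_j=\frac{\kappa}{\kappa-x/\lambda_j},\qquad\sum|b_j|^2\le n.\tag{13}$$
Suppose $\kappa\ne\kappa'$ are two such points. Divide each equation by its $\kappa$ and subtract, which gives $\sum b_jb_j'=n$. By Cauchy–Schwarz $b_j'=\bar b_j$, so $\kappa'=\bar\kappa$. Both points are then real and equal, a contradiction. Thus the limit is the same on both paths, and so are the limits of $\varphi$, $\theta_j$ and $V$.

Up to real constants,
$$\int\log(z-s)\,\nu(ds)=n\log\omega+\sum\log(1-\lambda_j/\omega)+z/\omega,$$
$$\int\log(\zeta-s)\,\nu_x(ds)=\sum\log(\zeta-n\mu-D_{jj})+n(\mu-1-\log\mu).$$
To verify these, differentiate, using that the right sides are stationary in $\omega$ and $\mu$, and compare at infinity.

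Take imaginary parts. In the first identity subtract $y\operatorname{Re}g=t\sin\varphi\cos\varphi$, and use $\operatorname{Im}b_j=\sin\theta_j\cos\theta_j+|b_j|^2\sin\varphi\cos\varphi$. In the second add (11). On paths I and II respectively, this gives
$$\pi V=\int\chi(\arg(x+\mathrm iy-s))\,\nu(ds),\qquad\pi V=\int\chi(\arg(\mathrm iy-s))\,\nu_x(ds).$$
By (12), $V$ is within $h\sin\varphi$ of $\bar v(x)$ on path I, and of $\nu_x((0,\infty))$ on path II. Letting $y\downarrow0$ shows that these two numbers agree.

**Part (ii).** Let $\psi_j=\varphi+\theta_j$. By (4),
$$n(1-\beta)=t+2\sum|b_j|^2\sin^2\psi_j+2\mathrm i\sum|b_j|^2\sin\psi_j\cos\psi_j.$$
Each of the three terms therefore has modulus at most $\Gamma$.

Assume $t\le n/2$, so that $\sin\varphi\le\rho\le2\sin\varphi$. Let $f(\theta)=\chi(\theta)\sin^2\varphi/\sin^2\theta$. Then $|b_j|^2f(\theta_j)\le\chi(\theta_j)$.

For $\theta\in(0,\pi)$ and $\psi=\varphi+\theta$, we have
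$$\chi(\pi-\varphi)-f(\theta)\le-f'(\pi-\varphi)\sin\psi\cos\psi+O(\sin^2\psi/\sin^2\varphi).$$
When $|\psi-\pi|\le\frac12\sin\varphi$, this is Taylor's formula, since there $f'=O(1/\sin\varphi)$ and $f''=O(1/\sin^2\varphi)$. Otherwise $|\sin\psi|\ge\frac14\sin\varphi$, and the left side is at most $\pi$.

Sum this inequality with weights $|b_j|^2$, using $\chi(\pi-\varphi)=\pi-\chi(\varphi)$. The result is $n-V\lesssim\Gamma/\sin^2\varphi$. This proves (ii) unless $a:=(V/n)^{1/3}$ is small.

If $a$ is small, then $\varphi\lesssim a$. For a small absolute constant $c\ge a$, we claim that
$$1\le\frac{2\sin\psi\cos\psi}\varphi+\frac{3a\sin^2\psi}{c\varphi^2}+\frac{f(\theta)}{4\pi a^3}.$$
There are three cases.

- If $\psi\le\pi/4$, the first term is at least 1.
- If $|\sin\psi|\ge c\varphi/a$, the first two terms total at least $|\sin\psi|/\varphi\ge1$.
- Otherwise $\theta\ge\pi/8$ and $\sin\theta\le2c\varphi/a$. The third term is then $\gtrsim1/(c^2a)$, while the first is at least $-2c/a$.

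Summing with weights $|b_j|^2$ gives $n/2\le O(\Gamma a/\varphi^2)+n/4$. Hence $\Gamma\gtrsim n\rho^2/a$. ∎

### 5.5. Proof of Proposition 2

**Part (i).** While $h\le c_0N$, we have $\rho\le2$ and $n-V\ge N/2$. Proposition 1 gives $\Gamma\gtrsim N\rho^2$; for $t>n/2$ this is trivial. Together with $\Gamma\ge h/\rho$, it yields $h/\Gamma\lesssim(h/N)^{1/3}$, which is at most $1/2$ for small $c_0$.

By (4), $|d\log w|\le(h/\Gamma)\,d\log y$. So as long as $h/\Gamma\le1/2$, the function $h$ increases and
$$|d\log w|\le2\,dh/\Gamma.\tag{14}$$
Integrating gives the bound on $\log(w(y)/w(0))$.

On path I, $h\to n$ as $y\to\infty$, so $h$ reaches $c_0N$. At that point $y\asymp N|\omega(x)|$ and
$$c_0N\ge y|\operatorname{Im}g|\ge\frac N2\cdot\frac{y^2}{x^2+y^2}.$$
Thus $y\le x$.

**Part (ii).** Since $n\le vN$, we have $N^{-1/3}\le r\le N^{-1/4}$. For $h\le3/r$,
$$\rho h\lesssim h(V/n)^{1/3}+h^2/n\lesssim V^{1/3}+1.$$
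Proposition 1 now gives $V\lesssim Kv$, and hence
$$\Gamma\gtrsim\rho^2r^{-4}/K\quad\text{or}\quad\Gamma\ge n/2.\tag{15}$$
In either case $\Gamma^3\gtrsim h^2r^{-4}/K$; in the first case we use $\Gamma\ge h/\rho$. Integrating (14) up to $h=3/r$ gives $|\log(w(y)/w(0))|\lesssim Kr$ on both paths. This proves (ii).

**Part (iii).** Up to the working point, $\Gamma\ge h/\rho\ge h^2/K$. So for $h\ge1/r$ we have $h/\Gamma\le Kr\le1/2$, and this range contributes $O(Kr)$ in (14).

If $h\ge1/r$ at the working point, the same inequality gives the bound on $\Gamma$. Otherwise $\rho\ge Kr$, and (15) gives it. ∎

### 5.6. Proof of Proposition 3

We continue with the flow of Section 5.3. Each step below involves a bounded number of predictable matrices $Y$. By Assumption 2(b), with probability $1-O(n^{-19})$ all of them satisfy $|[Y]|\le L\|Y\|_2$. Then no column is discarded, and the truncation in (8) is inactive.

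Write $\mathcal M(a)$ for a term $[Y]$ with $Y$ predictable and $\|Y\|_2\lesssim a$. By (7) and (10),
$$\frac{\xi^TY\xi}{1+\delta}-\operatorname{tr}Y=\mathcal M\big(\|Y\|_2+\Psi|\operatorname{tr}Y|\big)+O\big(L^4\gamma|\operatorname{tr}Y|+L^2\Psi\|Y\|_2\big).\tag{16}$$
The quantity $\operatorname{tr}(YU)$ has an expansion of the same form. Both are $O(L\|Y\|_2+L\Psi|\operatorname{tr}Y|)$.

Let $\sharp$ denote either complex conjugation or the identity. Multiplying out $U$ gives
$$\operatorname{tr}(Y_1UY_2U^\sharp)=\frac{\xi^TY_1\xi}{1+\delta}\cdot\frac{\xi^TY_2\xi}{1+\delta^\sharp}+O(L\|Y_1\|_2\|Y_2\|_2).\tag{17}$$

#### 5.6.1. The trace of the square

Let $A_k=\operatorname{tr}R_k^2$. Its increment is $2\operatorname{tr}(R_{k-1}R^2U)+\operatorname{tr}(R^2UR^2U)$, and $\operatorname{tr}R^2=A_{k-1}+O(\gamma\Psi^2)$. By (16) and (17),
$$A_k=A_{k-1}+A_{k-1}^2+\mathcal M(\gamma^2\Psi)+O(L^4\gamma^2\Psi^2).$$
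The sequence $A_k^0=\beta/(n-k\beta)$ has the same initial value and satisfies $|A_k^0|\le\gamma_k\sin\varphi$. It obeys the same recursion without the $\mathcal M$ term.

Applying (8), and (9) with $j=2$, to the difference gives $|A_k-A_k^0|\lesssim L^6\gamma_k^2$. Therefore
$$\operatorname{tr}R^2=A_k^0+O(\gamma\Psi),\qquad1+A_k^0=\frac{n-(k-1)\beta}{n-k\beta}.\tag{18}$$

#### 5.6.2. Linear statistics

Define
$$B_k=|\mu|^{-2}W_k-kI,\qquad F_k=\operatorname{Im}(e^{\mathrm i\varphi}R_k)=R_kR_k^*/\gamma_k,$$
$$Q_k^\sharp=\operatorname{tr}(B_kR_kR_k^\sharp),\qquad T_k=\operatorname{tr}(B_kF_kB_kF_k)=\|R_k^*B_kR_k\|_2^2/\gamma_k^2.$$
We must show that $T_n\le\tau^2$. We have $T_0=Q_0^\sharp=0$, and we stop once $T_k>\tau^2$. Since $\Gamma\le2n$, we have $\tau\ge L^2\rho\sqrt{n/2}$. Since also $\gamma_k\ge1/(n\rho)$ and $n\rho^2\ge K$, it follows that $\Psi\le\gamma\tau$ and $\tau\ge1$.

Write $B=B_{k-1}$ and $\Delta B=|\mu|^{-2}\xi\xi^T-I$. Let $R'$ and $R''$ be any of $R$, $R_{k-1}$ and their conjugates. These matrices have a common eigenbasis, and their eigenvalues have comparable moduli. Hence
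$$\|R'BR''\|_2\lesssim\gamma\tau.\tag{19}$$
For $Y_1=R^\sharp BR$ and $Y_2=RR^\sharp$, we obtain
$$\|Y_1\|_2\lesssim\gamma\tau,\quad\operatorname{tr}Y_1=Q_{k-1}^\sharp+O(\gamma\Psi\tau),\quad\|Y_2\|_2\lesssim\gamma\Psi,\quad|\operatorname{tr}Y_2|\lesssim\Psi^2.$$
In particular $\|R\xi\|^2\lesssim\Psi^2$. So $R_k-R=-R\xi\xi^TR/(1+\delta)$ has trace norm $O(\Psi^2)$.

The increment of $Q^\sharp$ has three parts.

1. There are two terms linear in $RUR$. Up to conjugation, each is $\operatorname{tr}(YU)$ with $\|Y\|_2\lesssim\gamma^2\tau$ and $|\operatorname{tr}Y|\lesssim\gamma\Psi\tau$. By (16) they equal $\mathcal M(\gamma^2\tau)+O(\gamma\Psi^2\tau)$.
2. By (17), the quadratic term is
$$\operatorname{tr}(Y_1UY_2U^\sharp)=Q_{k-1}^\sharp\big(\operatorname{tr}Y_2+O(L\gamma\Psi)\big)+O(L\gamma\Psi^2\tau).$$
3. By the last identity in (7),
$$\operatorname{tr}(\Delta B\,R_kR_k^\sharp)=(\mu\mu^\sharp/|\mu|^2-1)\operatorname{tr}Y_2+\mathcal M(\gamma\Psi)+O(L\Psi^3).$$

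Using $\Psi\le\gamma\tau$, we conclude that
$$Q_k^\sharp=(1+a_k)Q_{k-1}^\sharp+\sigma_k+\mathcal M(\gamma^2\tau)+O(L\gamma\Psi^2\tau),\qquad a_k=\operatorname{tr}RR^\sharp+O(L\gamma\Psi).$$
If $\sharp$ is conjugation, then $\sigma_k=0$. If it is the identity, then $\sigma_k=O(\rho\Psi^2)$, and (18) gives $\prod_{l<i\le k}|1+a_i|\lesssim n/|n-k\beta|$.

The recursion is linear. Treat $\sigma_k$ with this product bound, and the other terms with (8) and (9). This gives
$$|Q_k^\sharp|\lesssim\Theta_k:=L^4\gamma_k\tau+\frac{L\rho n}{|n-k\beta|}.$$
Because $|\beta|\le1$, we have $|n-k\beta|\ge(\Gamma+n-k)/3$. Also $\Gamma\ge t\ge1$. Hence $\Theta_{k-1}\asymp\Theta_k$ and
$$\sum_k\Theta_k^2\lesssim L^9\tau^2/K+L^2\rho^2n^2/\Gamma\lesssim\tau^2/L^2.\tag{20}$$

#### 5.6.3. The quadratic statistic

With $\Delta F=F_k-F_{k-1}$,
$$T_k-T_{k-1}=2\operatorname{tr}(BF_{k-1}B\,\Delta F)+\operatorname{tr}(B\,\Delta F)^2+2\operatorname{tr}(\Delta B\,F_kBF_k)+\operatorname{tr}(\Delta B\,F_k)^2.$$
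Here each square is taken inside the trace.

For the first term, $RBF_{k-1}BR$ has trace norm $O(\gamma\tau^2)$ by (19). So (16) shows that the term is $\mathcal M(\gamma\tau^2)+O(L^2\gamma\Psi\tau^2)$.

The second term is $O(\Theta_k^2)$, by (17) and $|\xi^TY_1\xi|\lesssim\Theta_k$.

The third term is a combination, with bounded deterministic coefficients, of the quantities $\operatorname{tr}(\Delta B\,R_k^\sharp BR_k)$ and their conjugates. By (7) and (19),
$$|\mu|^{-2}\xi^TR_k^\sharp BR_k\xi=(1+O(\rho))\,\xi^TY_1\xi,\qquad\operatorname{tr}(R_k^\sharp BR_k)=\operatorname{tr}Y_1+O(\Psi\Theta_k).$$
So this term is $\mathcal M(\gamma\tau)+O(\rho\Theta_k)$.

The fourth term is $O(\rho^2)$. Indeed, $|\mu|^{-2}\xi^TF_k\xi\lesssim\|R\xi\|^2/\gamma\lesssim\rho$ and $\|F_k\|_2\lesssim\Psi$.

Summing, and using (5), (8) and (20), we find
$$T_k\lesssim L^3\tau^2/\sqrt K+\tau^2/L^2+n\rho^2\lesssim\tau^2/L^2.$$
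Thus the process does not stop, and $T_n\le\tau^2$. This is the first assertion.

#### 5.6.4. The remaining bounds

At the last step, $G\xi_n=R\xi_n/(1+\delta)$. Hence $\|G\xi_n\|\lesssim1$ and $\xi_n^TG\xi_n=1-\mu/(1+\delta)$.

The predictable vector $R\xi_{n-1}$ has norm $\lesssim\|R_{n-1}\xi_{n-1}\|\lesssim|\mu|\Psi$. Assumption 2(b) therefore gives $|\xi_{n-1}^TG\xi_n|\lesssim\sqrt L\,|\mu|\Psi\lesssim|\mu|$.

The columns are exchangeable, so a union bound over pairs of columns finishes the proof. ∎

### 5.7. Proof of Theorem 1

Let $v\le p$, $N=n-v+1\ge K^9$ and $r=r_v$. Sections 5.7.1 and 5.7.2 use only Assumption 2(a).

#### 5.7.1. A grid of polynomial size

Put
$$m_1=\sum_{j>4n}\lambda_j,\qquad m_2=\Big(\sum_{j>4n}\lambda_j^2\Big)^{1/2},\qquad\mathfrak d(x)=|x-m_1|+m_2.$$
At $\omega=\omega(x)$ we have $\sum|b_j|^2\le n$ and $|b_j|\ge\lambda_j/(\lambda_j+|\omega|)$. So $\lambda_j<|\omega|$ for $j>4n$, and $m_2\le2\sqrt n|\omega|$. Equation (1) can be written
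$$x-m_1=n\omega-\omega\sum_{j\le4n}b_j-\sum_{j>4n}\lambda_jb_j.$$
By Cauchy–Schwarz,
$$\mathfrak d(x)\le7n|\omega(x)|.\tag{21}$$

We next locate $\ell_v$ crudely. By Markov's inequality, two bounds hold with probability $1-O(n^{-4})$. The first $\min(p,4n)$ rows of $Z$ have squared norm at most $n^6$. The contribution of the remaining rows to $X^TX$ is within $n^6m_2$ of $m_1I$.

Let $Z_v$ consist of the first $v$ rows of $Z$. Scan its columns, and accept one if its squared distance from the span of those already accepted is at least $1/2$. When that span has codimension $m$, Cantelli's inequality bounds the rejection probability by $4L^2/(4L^2+m)$. The number $J$ of rejections before $v$ acceptances is thus dominated by a sum of independent geometric variables, and
$$\mathbb E\Big(1+\frac1{8L^2}\Big)^J\le\prod_{m\le v}\Big(1-\frac1{2m}\Big)^{-1}\le2n.$$
With probability $1-O(n^{-4})$ there are therefore $v$ acceptances. Then $\det Z_vZ_v^T\ge2^{-v}$, so $Z_vZ_v^T\ge(2n^6)^{-n}I$. It suffices to check this last inequality for the largest admissible $v$.

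Weyl's inequalities now show that $\ell_v>0$ and
$$e^{-n^2/2}\le\frac{\mathfrak d(\ell_v)}{m_2+\lambda_v}\le n^7.$$
Consider the deterministic points $m_1\pm(m_2+\lambda_v)e^{k/n^{10}}$, with $|k|\le n^{12}$ and $v\le\min(n,p)$. There are $O(n^{13})$ of them. One of them, $x$, satisfies $|x-\ell_v|\lesssim n^{-10}\mathfrak d(\ell_v)$.

Lemma 1 gives $|\bar v(\ell_v)-v|\lesssim K$. By (21) and Proposition 2(i), $x>0$. Since $\mathfrak d$ is 1-Lipschitz, (21) also gives
$$|x-\ell_v|\lesssim n^{-9}|\omega(s)|\quad\text{for all $s$ between $x$ and $\ell_v$}.\tag{22}$$
The density of $\nu$ is at most $1/|\omega|$, so $|\bar v(x)-v|\lesssim K$ too.

Apply Proposition 2(ii) at both points, at the height $\min(|\omega(x)|,|\omega(\ell_v)|)/r$. At that height, move horizontally using $|g'|\le|g|/\operatorname{Im}z$. This gives
$$\omega(x)/\omega(\ell_v)=1+O(Kr).\tag{23}$$

#### 5.7.2. The estimator

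Let $\hat g(z)=\sum_{k\le n}(z-\ell_k)^{-1}$. Lemma 1 and integration by parts give $|\hat g(z)-g(z)|\lesssim K/\operatorname{Im}z$. By Proposition 2(ii), for $y\le2|\omega(\ell_v)|/r$,
$$y|\hat g(\ell_v+\mathrm iy)|=\frac y{|\omega(\ell_v)|}+O(K).$$
The left side first reaches $1/r$ at $y=n\hat\eta_v$. Hence $nr\hat\eta_v=|\omega(\ell_v)|(1+O(Kr))$, that is,
$$\hat s_v/\bar s_v=1+O(Kr).\tag{24}$$

#### 5.7.3. The eigenvector

With probability $1-O(n^{-4})$, Proposition 3 holds at all positive grid points. Take the point $x$ found above.

Let $\mathbf f$ be the unit vector along $\Lambda^{1/2}\mathbf u_v$, and let $\mathbf w=Z^T\mathbf f$. Then $W\mathbf f=\ell_v\Lambda^{-1}\mathbf f$ and $\|\mathbf w\|^2=n/s_v^2$. With $\epsilon=1-x/\ell_v$, we have $(W+D)\mathbf f=\epsilon Z\mathbf w$. Thus
$$\mathbf f=\mathbf f_1+\epsilon GZ\mathbf w,\qquad\mathbf f_1=-\mathrm iyG\mathbf f.$$

By (22) and Proposition 2, $|\epsilon|\lesssim n^{-9}/(n|\mu|)$ and $n|\mu|\gtrsim1$. Put $\varkappa=\|\mathbf w\|/(\sqrt n|\mu|)=1/(s_v|\mu|)$. Proposition 3 gives
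$$\|\mathbf f-\mathbf f_1\|\lesssim n^{-9}\varkappa,\qquad\|\mathbf w-Z^T\mathbf f_1\|\lesssim n^{-9}\|\mathbf w\|,$$
$$\Big|\frac{\|Z^T\mathbf f_1\|^2}{n|\mu|^2}-\|\mathbf f_1\|^2\Big|\le\frac{h\tau}n=\frac{L^2K}{\sqrt\Gamma}\lesssim K^2r.$$
The last step uses Proposition 2(iii). Hence $|\varkappa^2-1|\lesssim K^2r+n^{-9}(\varkappa+\varkappa^2)$, and so $\varkappa=1+O(K^2r)$.

By Proposition 2(iii), (22) and (23), $\bar s_v|\mu|=1+O(Kr)$. Therefore $s_v/\bar s_v=1+O(K^2r)$. Together with (24), this proves the theorem. ∎

### 5.8. Proof of Theorem 2

For Gaussian data $L\asymp\log n$. Let $\Delta$ be a power of $\log n$ that exceeds both the bound in Lemma 1 and the factor $L^C$ in Theorem 1. Put $k=\lceil\Delta^5\rceil$ and $m=\max(v,k^2)$, and assume $n-v\ge k^2$.

#### 5.8.1. A cusp at index $m$

Choose $a>1$ and $b\in(1/2,1)$ with
$$m(a^2-1)=(n-m)(1-b^2),\qquad ma^2(a-1)=(n-m)b^2(b+1).$$
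Such a pair exists. The quotient of the equations is $a^2/(a+1)=b^2/(1-b)$, which determines $b\in(1/2,1)$ continuously from $a$. The second equation is then solved by the intermediate value theorem.

Let $\Lambda$ have the eigenvalue $\lambda_+=a/(a-1)$ with multiplicity $m$, and $\lambda_-=b/(b+1)$ with multiplicity $n-m$. Then $a\asymp(n/m)^{1/3}$ and $\lambda_+\asymp n/(n-m)$.

Write $z(\omega)$ for the right side of (1). At $\omega=1$ the $b_j$ equal $a$ or $-b$, and
$$z'(1+u)=n-\sum b_j^2\big(1-(b_j-1)u\big)^{-2}.$$
Our two equations say that $z'(1)=z''(1)=0$. Hence, for small $a|u|$,
$$z(1+u)=z_0-c_2u^3(1+O(a|u|)).$$
Here $z_0=\sum b_j(b_j-1)\asymp n-m$ and $c_2=\sum b_j^2(b_j-1)^2\asymp(n-m)a\asymp r_m^{-4}$.

Uniqueness in (13) gives $\omega(z_0)=1$, and Proposition 1(i) gives $\bar v(z_0)=m$. For $x\ne z_0$ nearby, $u=\omega(x)-1$ cannot be real, because $z'(1+u)<0$ would contradict (13). So $u$ lies on the cube-root branch in $\mathbb C_+$. Its argument is $\pi/3+O(a|u|)$ for $x>z_0$ and $2\pi/3+O(a|u|)$ for $x<z_0$.

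The density of $\nu$ is thus $\asymp|u|$, and $|\bar v(x)-m|\asymp c_2|u|^4$. This description is valid for counts up to a constant times $c_2a^{-4}\gtrsim k^2$.

By Lemma 1, $\ell_{m+k}<z_0<\ell_{m-k}$. At both points $|u|\asymp k^{1/4}r_m$ and $a|u|=o(1)$. Also $\ell_{m\pm k}/z_0=1+o(|u|)$. Theorem 1 gives
$$\mathbf u_j^T\Sigma\mathbf u_j=\frac{n|\omega(\ell_j)|^2}{\ell_j}(1+O(\Delta r_m)),\qquad j=m\pm k.$$
Write $\Sigma=\lambda_-I+(\lambda_+-\lambda_-)P$, with $P$ a projection. Since $k^{1/4}/\Delta\to\infty$, with probability tending to one,
$$\mathbf u_{m-k}^TP\mathbf u_{m-k}-\mathbf u_{m+k}^TP\mathbf u_{m+k}\gtrsim r_m.\tag{25}$$

We also claim that, with probability tending to one,
$$|\ell_v-\ell_{m\pm k}|\le k^5/r_m.\tag{26}$$
For $v=m$ this follows from $|\ell_{m\pm k}-z_0|\asymp k^{3/4}/r_m$.

If $v<m=k^2$, we need an upper bound on $\ell_1$ as well. In this case $1-b\asymp1/a$, so $\lambda_+/\lambda_-=2+O(1/a)$ and $z_0=4n\lambda_-+O(n/a^2)$. We have $X^TX\le\lambda_-W'+\lambda_+Z_m^TZ_m$, where $W'$ is an $n\times n$ white Wishart matrix with $n$ degrees of freedom, independent of $Z_m$.

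Let $\vartheta=mn^{-1/3}$ and $Q=(4n(1+\vartheta^2)-W')^{-1}$. By [16], $\|W'\|=4n+O_p(n^{1/3})$. Lemma 1 applies to $W'$, with $g(z)=\frac12(1-\sqrt{1-4n/z})$. It gives
$$\operatorname{tr}Q=\tfrac12(1-\vartheta)+o_p(\vartheta),\qquad\|Q\|_2^2=O_p(\vartheta^2/m^3).$$
A second-moment bound gives $\|Z_mQZ_m^T-(\operatorname{tr}Q)I\|=O_p(m\|Q\|_2)=o_p(\vartheta)$. Since $1/a=o(\vartheta)$, it follows that $(\lambda_+/\lambda_-)\|Z_mQZ_m^T\|<1$ with probability tending to one. Then $\ell_1\le4n\lambda_-(1+\vartheta^2)=z_0+O(k^4n^{1/3})$, which proves (26).

#### 5.8.2. A rotation that the data cannot resolve

Give $\mathbf E$ the Haar prior. Its posterior density is proportional to $\exp(c\operatorname{tr}(XX^TP))$, where $c=(1/\lambda_--1/\lambda_+)/2\le3/2$.

Fix $j\in\{m-k,m+k\}\setminus\{v\}$. Condition on $X$ and on the orbit of $\mathbf E$ under rotations of the plane spanned by $\mathbf u_v$ and $\mathbf u_j$. Along the orbit,
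$$\mathbf u_v^TP\mathbf u_v=c'+\varrho\cos\phi,\qquad\mathbf u_j^TP\mathbf u_j=c'-\varrho\cos\phi,$$
where $c'$ and $\varrho\ge0$ are fixed by the conditioning.

The angle $\phi$ has conditional density proportional to $\exp(c(\ell_v-\ell_j)\varrho\cos\phi)$. After normalization, this density is $O((1+|\ell_v-\ell_j|\varrho)^{1/2})$. The set on which $\varrho\cos\phi$ lies in a given interval of length $\epsilon$ has measure $O((\epsilon/\varrho)^{1/2})$. So $\mathbf u_v^TP\mathbf u_v$ lies in such an interval with conditional probability
$$O\Big(\big(\epsilon/\varrho+\epsilon|\ell_v-\ell_j|\big)^{1/2}\Big).\tag{27}$$

By (25) and (26), with probability tending to one at least one choice of $j$ has $\varrho\gtrsim r_m$ and $|\ell_v-\ell_j|\le k^5/r_m$. For each $j$, this event is determined by the conditioning.

If $|\tilde s/s_v-1|\le k^{-6}r_v$, then $\mathbf u_v^TP\mathbf u_v$ lies in an interval of length $O(k^{-6}r_m)$ determined by $X$. By (27) and a union bound over $j$, this has probability $o(1)+O(k^{-1/2})$, uniformly in $\tilde s$ and $v$. The supremum over $\Sigma$ is at least the prior average. ∎

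### 5.9. Proof of Theorem 3

Constants may now depend on $c_1$. Sections 5.7.1 and 5.7.2 apply with $L=\log n$, so it remains to compare $s_v$ with $\bar s_v$.

Consider grid points $x>0$ with $|\bar v(x)-v|\lesssim K$ for some admissible $v$. Fix a small $\varepsilon>0$, and stop on path II when $h$ first equals $\varepsilon n$. Proposition 2(i) and the bound $|n\mu|\le n+\sqrt{np}$ give
$$|\mu|\asymp1,\qquad n\mu\,\omega(x)/x=1+O(\varepsilon^{1/3}),\qquad|1-\beta|\gtrsim\rho^2.\tag{28}$$

#### 5.9.1. The free model

Let $l_{jk}$, for $j\le p$ and $k\le n$, be the creation operators on full Fock space. They are isometries with orthogonal ranges, and the $l_{jk}+l_{jk}^*$ form a free semicircular family. With matrix units $E_{jk}$, put
$$\mathsf a=n^{-1/2}\sum E_{jk}\otimes l_{jk},\qquad\mathsf c=n^{-1/2}\sum E_{kj}\otimes l_{jk}.$$
The free analogue of $Z/\sqrt n$ is $\mathsf Z=\mathsf a+\mathsf c^*$. We have $\mathsf c^*\mathsf c=I$, and $\mathsf a^*Y\mathsf a=n^{-1}(\operatorname{tr}Y)I$ for every $p\times p$ matrix $Y$.

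Suppose that $\|\mathbf f\|=1$, $\mathbf w=\mathsf Z^*\mathbf f$ and $\|\mathsf Z\mathbf w+D\mathbf f/n\|\lesssim\varepsilon$. We claim that
$$\big|\|\mathbf w\|^2-|\mu|^2\big|\lesssim\varepsilon^{1/5}.\tag{29}$$

Put $\mathbf g=\mathbf w-\mu\mathsf c\mathbf f$ and $\mathsf b=\operatorname{diag}(b_j)$. Since $y/n=\varepsilon|\mu|$, the hypothesis reads
$$\mu\mathsf b^{-1}\mathbf f=-\mathsf a\mathbf w-\mathsf c^*\mathbf g+O(\varepsilon).$$
Apply the contraction $\mathsf a^*\mathsf b$, and use $\mathsf a^*\mathbf f=\mathbf w-\mathsf c\mathbf f$ and $n^{-1}\sum b_j=1-\mu$. This gives
$$\mathbf g=\mathsf V^*\mathbf g+O(\varepsilon),\qquad\mathsf V=-\mathsf c\mathsf b^*\mathsf a,\qquad\mathsf V^*\mathsf V=(1-\varepsilon/\rho)I.$$
Hence $\|\mathbf g\|\lesssim\rho$, which proves (29) if $\rho\le\varepsilon^{1/5}$. Moreover,
$$\|\mathbf g-\mathsf V\mathbf g\|^2\le2\operatorname{Re}\langle\mathbf g-\mathsf V^*\mathbf g,\mathbf g\rangle\lesssim\varepsilon\rho.$$

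The same bounds hold for $\mathbf g'=\mathbf w-\bar\mu\mathsf c\mathbf f$ and $\mathsf V'=-\mathsf c\mathsf b\mathsf a$. Since $\mathsf V'^*\mathsf V=\bar\beta I$, we get $|1-\beta||\langle\mathbf g',\mathbf g\rangle|\lesssim\rho\sqrt{\varepsilon\rho}$. Take inner products to be conjugate-linear in the first argument. Direct expansion gives
$$\operatorname{Im}\big(\bar\mu\langle\mathbf g',\mathbf g\rangle\big)=|\mu|\sin\varphi\,\big(\|\mathbf w\|^2-|\mu|^2\big).$$
If $\rho>\varepsilon^{1/5}$, then $\sin\varphi\ge\rho/2$. By (28), the left side of (29) is then $O(\varepsilon^{1/2}\rho^{-3/2})=O(\varepsilon^{1/5})$. This proves the claim.

#### 5.9.2. Transfer to the data

Define
$$\mathcal L=\begin{pmatrix}D/n&Z/\sqrt n\\Z^T/\sqrt n&-I\end{pmatrix},\qquad J=\begin{pmatrix}|\mu|^2I&0\\0&-I\end{pmatrix},\qquad\mathcal P_s=\begin{pmatrix}\pm J-s&\mathcal L/\varepsilon\\\mathcal L/\varepsilon&I\end{pmatrix}.$$
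Their free versions are obtained by replacing $Z/\sqrt n$ with $\mathsf Z$.

In the free model, (29) implies
$$\pm J\le\delta+\mathcal L^2/\varepsilon^2$$
for some $\delta\asymp\varepsilon^{1/5}$. Indeed, for a unit vector $\psi$, either $\|\mathcal L\psi\|^2\ge\varepsilon^2\|J\|$ or (29) applies to its normalized first block.

For $2\delta\le s\le\|J\|$, the Schur complement in the free $\mathcal P_s$ is $-\mathcal T$, where $\mathcal T=\mathcal L^2/\varepsilon^2\mp J+s$. We have $\mathcal T\ge\delta$ and $\mathcal L^2/\varepsilon^2\le\mathcal T+\|J\|$. The block inversion formula then bounds the norm of the free $\mathcal P_s^{-1}$ in terms of $\varepsilon$ and $c_1$ alone.

We use the following combination of [7, Theorem 2.6] and [3, Theorem 2.10]. Let $H=H_0+\sum z_iH_i$ be self-adjoint of size $d$, where the $H_i$ are deterministic and the $z_i$ are independent, standardized and bounded by $M$. Put
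$$\sigma^2=\Big\|\sum_{i\ge1}H_i^2\Big\|,\qquad\upsilon^2=\|\operatorname{Cov}(H)\|,\qquad R_H=M\max_{i\ge1}\|H_i\|.$$
With probability at least $1-2de^{-u}$, the spectrum of $H$ lies within
$$O\big((\upsilon\sigma)^{1/2}\log^{3/4}d+\upsilon u^{1/2}+R_H^{1/3}\sigma^{2/3}u^{2/3}+R_Hu\big)$$
of the spectrum of its free version. This bound does not involve $H_0$.

Let $Z'$ be obtained by truncating the entries of $Z$ at a fixed level and standardizing them. For $\mathcal P_s$ built from $Z'$, with $\varepsilon$ fixed, we have $\sigma=O(1)$ and $\upsilon,R_H=O(n^{-1/2})$. Take $u=\log^2n$, and use a union bound over the grid points, both signs and a finite net of values of $s$. With probability tending to one, all these matrices have inverses bounded in terms of $\varepsilon$ and $c_1$.

The entries of $Z-Z'$ are i.i.d., centered, and have a finite fourth moment. By the theorem of Yin, Bai and Krishnaiah [29], $\|Z-Z'\|/\sqrt n$ is at most $1+c_1^{-1/2}+o_p(1)$ times their standard deviation. That standard deviation is arbitrarily small if the truncation level is large.

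So, with probability tending to one, $\mathcal P_s$ built from $Z$ is invertible for all $s\in[2\delta,\|J\|]$. This means that $\pm J-\mathcal L^2/\varepsilon^2$ has no eigenvalue in that interval. It has none above $\|J\|$ either. Hence $\pm J\le2\delta+\mathcal L^2/\varepsilon^2$ for the data.

Take $\mathbf f$ as in Section 5.7.3, and let $\psi=(\mathbf f,Z^T\mathbf f/\sqrt n)$. By (22), $\|\mathcal L\psi\|=o(1)\|\psi\|$, uniformly in $v$. Therefore
$$\big||\mu|^2-s_v^{-2}\big|\le3\delta(1+s_v^{-2}).$$
By (23) and (28), $s_v/\bar s_v=1+O(\varepsilon^{1/5})$ uniformly in $v$, with probability tending to one. Since $\varepsilon$ is arbitrary, the theorem follows from (24). ∎
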